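\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,array}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nd}{\mathrm{nd}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\ttb}{(\tau,\overline{\tau})}

\begin{document}

\title[The non-degeneracy invariant via reduction modulo $2$]
{The non-degeneracy invariant of $\ttb$-generic Enriques surfaces via reduction modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moschetti, Rota, and Schaffler used a computer search to determine, or bound from below, the non-degeneracy invariant of the $\ttb$-generic Enriques surfaces of Brandhorst and Shimada. We give a short proof of their theorem which can be checked by hand. It takes place in a ten-dimensional quadratic space over $\F_2$, and it uses neither automorphisms nor lists of curves and elliptic fibrations. The same method shows that their lower bounds are sharp.
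\end{abstract}

\maketitle

\section{Introduction}

The projective models of an Enriques surface $Y$ depend on how its elliptic pencils meet each other. This is recorded by the \emph{non-degeneracy invariant} $\nd(Y)$ of Cossec and Dolgachev \cite{CD89}, the greatest length of a sequence of half-fibers $F_1,\ldots,F_m$ with $F_i\cdot F_j=1$ for $i\neq j$. Over $\mathbb{C}$, which is our ground field, it is at most $10$, with equality if $Y$ has no smooth rational curves \cite{Cos85}, and it is at least $4$ \cite{MMV26}.

Many surfaces with smooth rational curves are provided by the \emph{$\ttb$-generic Enriques surfaces} of Brandhorst and Shimada \cite{BS22}. Each is attached to a root sublattice $R\subseteq\mathrm{Num}(Y)$ of type $\tau$, whose primitive closure has type $\overline{\tau}$. The pairs $\ttb$ are numbered from $1$ to $184$ in \cite[Table~1]{BS22}. For $155$ of them, called \emph{realizable}, such a surface exists, and we denote it by $Y_i$. The purpose of this paper is to give a new proof of the following theorem.

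\begin{theorem}[Theorem~\ref{thm:lower} and Theorem~\ref{thm:145}]
\label{thm:main}
Let $Y_i$ be a realizable $\ttb$-generic Enriques surface.
\begin{enumerate}
\item If $\tau$ has a component $E_8$, that is, if $i=145,172$, then $\nd(Y_i)=4$.
\item If $\tau$ has a component $D_7$, $D_8$, $D_9$, or $E_7$, then the following bounds hold.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|}
\hline
\textup{Component} & D_7 & D_8 & D_9 & E_7\\ \hline
i & 84,121,158 & 143,144,171 & 184 & 85,122,123,159,176\\ \hline
\nd(Y_i) & \geq9 & \geq8 & \geq7 & \geq7\\ \hline
\end{array}
\]
\item For the other $141$ values of $i$, we have $\nd(Y_i)=10$.
\end{enumerate}
\end{theorem}

This is the main result of Moschetti, Rota, and Schaffler \cite[Theorem~1.1]{MRS24}, together with the cases $i=1,172,184$, which were known earlier. Their proof runs a search on the smooth rational curves computed in \cite{BS22}, and exhibits a separate sequence of half-fibers for each family. For the inequality $\nd(Y_{145})\leq4$ they describe the automorphisms, the smooth rational curves, and the elliptic fibrations of $Y_{145}$. In the sequel \cite{MRS25} they show that $\nd$ does not increase under specialization and, again using the data of \cite{BS22}, that the bounds in (2) are equalities.

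We work instead with the finite set $\Delta$ of the classes of the roots of $R$ in $V=\mathrm{Num}(Y)\otimes\F_2$. A sequence of ten half-fibers exists as soon as $V$ has suitable coordinates in which no element of $\Delta$ has weight $2$. Distinct components of $R$ are orthogonal, so typically $\Delta\subseteq W\cup W^\perp$ for a subspace $W$ of dimension $4$ or $5$. By Witt's theorem, it is then enough to realize $W$ as a binary code of length $10$ with no word of weight $2$ and no repeated coordinate. Subcodes of two explicit codes do this, and one further list of ten vectors handles the large components of type $A$ and $D$. The inequality $\nd(Y_{145})\leq4$ becomes an instance of the pigeonhole principle. From \cite{BS22} we take only the definition of the surfaces and the table which names them.

The set $\Delta$ goes back to Nikulin's root invariant \cite{Nik84}. The closest precedent for our approach is the work of Brandhorst and Gonz\'alez-Alonso \cite{BGA24,BGA25}, who use it to explain the computations of \cite{BS22} on orbits of elliptic fibrations and of smooth rational curves. The passage from isotropic vectors to half-fibers by reflections is Cossec's \cite{Cos85}. We prove the versions of these tools that we need in \S\,\ref{sec:prelim} and \S\,\ref{sec:mod2}. The new arguments are in \S\,\ref{sec:lower} and \S\,\ref{sec:upper}. The proof of Theorem~\ref{thm:main} ends in \S\,\ref{sec:145}; as a complement, \S\,\ref{sec:sharp} recovers the equalities of \cite{MRS25}.

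\section{Preliminaries on Enriques surfaces and quadratic spaces}
\label{sec:prelim}

\subsection{Enriques surfaces and isotropic sequences}

We use the following standard facts \cite{BHPV04,CD89}. The lattice $S_Y:=\mathrm{Num}(Y)$ is isometric to $U\oplus E_8$, of signature $(1,9)$. Let $\mathcal{P}$ be the closure of the half of the cone $\{x^2>0\}$ containing the ample classes. Two nonzero vectors of $\mathcal{P}$ have non-negative product, and they are proportional if the product is zero. An irreducible curve either has class in $\mathcal{P}$, or is smooth and rational with square $-2$. The classes of half-fibers are exactly the primitive nef vectors of square $0$.

An \emph{isotropic sequence} in $S_Y$ is a sequence $f_1,\ldots,f_m$ with $f_i\cdot f_j=1-\delta_{ij}$. There exists one of length $10$. A \emph{root} is a vector $r$ of square $-2$; the reflection $s_r(x)=x+(x\cdot r)r$ preserves $\mathcal{P}$. Root lattices are negative definite, and we refer to \cite[Chapter~4]{CS99} for their basic properties.

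\subsection{Quadratic spaces over \texorpdfstring{$\F_2$}{F2}}
\label{sec:quadratic}

References for this subsection are \cite{Kne02} and \cite[Chapters~7 and~11]{Tay92}. Let $(W,q)$ be a quadratic space over $\F_2$, with bilinear form $u\cdot v=q(u+v)+q(u)+q(v)$. A vector $u$ is \emph{singular} if $q(u)=0$. The \emph{radical} of $W$ is the kernel of the bilinear form, and $W$ is \emph{regular} if the radical is zero. Let $W^0$ be the subspace of singular vectors in the radical, and put
\[
\rho(W):=\dim W-\dim W^0 .
\]
This number does not increase on passing to a subspace. Inside a regular space, $W$ and $W^\perp$ have the same radical, so $(W^\perp)^0=W^0$.

Let $\sH$ and $\sN$ be the planes with forms $xy$ and $N(x,y):=x^2+xy+y^2$, and let $[1]$ and $[0]$ be the lines with forms $x^2$ and $0$. Every quadratic space is an orthogonal sum
\begin{equation}
\label{eq:normal}
\sH^a\oplus K\oplus[0]^b,\qquad K\in\{0,\,[1],\,\sN\},
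\end{equation}
and there are isometries $\sN\oplus[1]\cong\sH\oplus[1]$ and $\sN^2\cong\sH^2$. A subspace of $\sH^a\oplus\sN$ on which $q$ vanishes has dimension at most $a$. We also need two classical theorems on a regular space $V$.
\begin{itemize}
\item (Witt) Every isometry between two subspaces of $V$ extends to an isometry of $V$.
\item (Cartan--Dieudonn\'e) If $\dim V\neq4$, then $O(V)$ is generated by the reflections $u\mapsto u+(u\cdot v)v$ with $q(v)=1$.
\end{itemize}

\subsection{The Enriques lattice modulo \texorpdfstring{$2$}{2}}

From now on, $V:=S_Y/2S_Y$, with $q(\overline{x})=x^2/2\bmod2$. This is a regular space isometric to $\sH^5$. Recall that
\begin{equation}
\label{eq:E8}
\text{every nonsingular vector of $E_8/2E_8$ is the class of a root of $E_8$.}
\end{equation}
Indeed, there are $120$ such vectors, and the $120$ pairs of opposite roots have distinct classes.

An \emph{isotropic sequence in $V$} consists of singular vectors $g_1,\ldots,g_m$ with $g_i\cdot g_j=1$ for $i\neq j$. If $m$ is even, these are linearly independent, as their Gram matrix is its own inverse. So an isotropic sequence of length $10$ is the same as an isometry of $V$ with the space $\F_2^{10}$, with basis $e_0,\ldots,e_9$ and form $q(c)=\sum_{i<j}c_ic_j$. We identify $c\in\F_2^{10}$ with its support, and write $|c|$ for its weight. Modulo $2$, we have
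\begin{equation}
\label{eq:model}
q(c)=\binom{|c|}{2},\qquad c\cdot c'=|c||c'|+|c\cap c'|,\qquad (e_i+e_j)\cdot c=c_i+c_j .
\end{equation}
The nonsingular vectors are those of weight $2,3,6,7$, or $10$. There are $496$ of them, and $45$ have weight $2$.

\begin{lemma}
\label{lem:lift}
Every isotropic sequence of length $10$ in $V$ lifts to an isotropic sequence in $S_Y$.
\end{lemma}

\begin{proof}
One such sequence lifts, and $O(V)$ permutes them transitively. So we only need the well-known surjectivity of $O(S_Y)\to O(V)$ (see \cite{BP83}). By the Cartan--Dieudonn\'e theorem, it suffices to lift each nonsingular vector to a root. Represent the vector by $(a,b,x)\in U\oplus E_8$, of square $2ab+x^2$. If $a$ is odd, take $(1,-1-x^2/2,x)$, and argue symmetrically if $b$ is odd. If both are even, use \eqref{eq:E8}.
\end{proof}

\section{Smooth rational curves and half-fibers modulo \texorpdfstring{$2$}{2}}
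\label{sec:mod2}

\subsection{The \texorpdfstring{$\ttb$}{(tau, tau-bar)}-generic Enriques surfaces}

Let $Y$ be $\ttb$-generic, with K3 cover $\pi\colon X\to Y$. By definition \cite[\S\,1.1]{BS22}, there is a root sublattice $R\subseteq S_Y$ of type $\tau$, with primitive closure of type $\overline{\tau}$, and an identification
\begin{equation}
\label{eq:SX}
\mathrm{Num}(X)=\left\{\tfrac12(x,w)\;\middle|\;x\in S_Y,\ w\in R,\ x\equiv w\bmod 2S_Y\right\}
\end{equation}
under which $\frac12(x,w)$ has square $\frac12(x^2+w^2)$ and $\pi^*y=(y,0)$. By the projection formula, $\pi_*\frac12(x,w)=x$. The definition also imposes a condition on the period of $X$, which we will not use. Note that $\rk R\leq9$, and that $\tau\neq3A_3$, because the only row of \cite[Table~1]{BS22} with this type, number $177$, is not realizable.

We fix $Y$ and $R$ for the rest of the paper.

\begin{definition}
Let $\Delta\subseteq V$ be the set of classes of the roots of $R$. An isotropic sequence $g_1,\ldots,g_m$ in $V$ is \emph{admissible} if $g_i+g_j\notin\Delta$ for all $i\neq j$.
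\end{definition}

The next lemma is a special case of the description of splitting roots in \cite[\S\,3]{BGA24}.

\begin{lemma}
\label{lem:roots}
Let $r\in S_Y$ be a root. If $r$ is the class of a smooth rational curve, then $\overline{r}\in\Delta$. If $\overline{r}\in\Delta$, then $r$ or $-r$ is effective, and $s_r$ preserves $\Delta$.
\end{lemma}

\begin{proof}
A smooth rational curve of class $r$ lifts to a smooth rational curve on $X$, whose class is $\frac12(r,w)$ for some $w\in R$. This has square $-2$, so $w$ is a root and $\overline{r}=\overline{w}\in\Delta$.

Now let $\overline{r}=\overline{w}$ for a root $w\in R$. Then $\frac12(r,w)$ belongs to \eqref{eq:SX} and has square $-2$. By Riemann--Roch it is effective up to sign, hence so is its pushforward $r$. Finally, $s_r$ and $s_w$ agree on $V$, and $s_w$ permutes the roots of $R$.
\end{proof}

\subsection{A criterion for sequences of half-fibers}

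Part (2) below adapts Cossec's reduction to canonical isotropic sequences \cite[\S\,3]{Cos85}.

\begin{proposition}
\label{prop:criterion}
The following hold for $m\geq2$.
\begin{enumerate}
\item If $\nd(Y)\geq m$, then $V$ contains an admissible sequence of length $m$.
\item If an isotropic sequence of length $10$ in $V$ has an admissible subsequence of length $m$, then $\nd(Y)\geq m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $f_1,\ldots,f_m$ be an isotropic sequence of classes of half-fibers. For $i\neq j$, the root $f_i-f_j$ has product $-1$ with $f_i$ and $1$ with $f_j$. Since $f_i$ and $f_j$ are nef, neither this root nor its opposite is effective. So $\overline{f}_i+\overline{f}_j\notin\Delta$ by Lemma~\ref{lem:roots}.

(2) By Lemma~\ref{lem:lift}, there is an isotropic sequence $f_1,\ldots,f_m$ in $S_Y$ with admissible reduction. As $f_i\cdot f_j>0$ for $i\neq j$, it lies in $\mathcal{P}$ after a global change of sign. Fix an ample class $h$, and choose such a sequence in $\mathcal{P}$ for which the positive integer $h\cdot\sum f_i$ is minimal. The $f_i$ are primitive, so it suffices to prove that they are nef.

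Suppose that $f_i\cdot r<0$, where $r$ is the class of a smooth rational curve. By Lemma~\ref{lem:roots}, the sequence $s_r(f_1),\ldots,s_r(f_m)$ also has admissible reduction, so minimality gives $r\cdot\sum_kf_k\geq0$. Hence $f_j\cdot r>0$ for some $j$, and
\[
0\leq s_r(f_i)\cdot f_j=1+(f_i\cdot r)(f_j\cdot r)\leq0 .
\]
Thus $f_i\cdot r=-1$, and the primitive vectors $s_r(f_i)=f_i-r$ and $f_j$ of $\mathcal{P}$ coincide. This gives $\overline{f}_i+\overline{f}_j=\overline{r}\in\Delta$, a contradiction.
\end{proof}

\section{Lower bounds for \texorpdfstring{$\ttb$}{(tau, tau-bar)}-generic Enriques surfaces}
\label{sec:lower}

In this section we prove the following statement.

\begin{theorem}
\label{thm:lower}
If $\tau$ has a component $D_7$, $D_8$, $D_9$, $E_7$, or $E_8$, then $\nd(Y)$ is at least $9$, $8$, $7$, $7$, or $4$ respectively. Otherwise, $\nd(Y)=10$.
\end{theorem}

The main tool is Proposition~\ref{prop:codes}. We apply it in \S\,\ref{sec:small} when all components of $R$ have rank at most $5$, and we treat the other cases in \S\,\ref{sec:large}.

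\subsection{Two binary codes}

\begin{proposition}
\label{prop:codes}
Let $W\subseteq V$ be a subspace such that $\Delta\subseteq W\cup W^\perp$.
\begin{enumerate}
\item If $\dim W\in\{4,5\}$ and $\rho(W)\geq3$, then $\nd(Y)=10$.
\item If $W$ is isometric to $\sH\oplus[0]$, $\sH\oplus[1]$, or $\sH$, then $\nd(Y)$ is at least $8$, $7$, or $4$ respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $W$ is isometric to a subspace $C\subseteq\F_2^{10}$ which has no vector of weight $2$, and on which $m$ of the coordinate functions are pairwise distinct. By Witt's theorem, we can identify $V$ with $\F_2^{10}$ so that $W=C$. If $i,j$ are two of these $m$ indices, then $e_i+e_j$ is not in $W$, and by \eqref{eq:model} it is not in $W^\perp$. So $\nd(Y)\geq m$ by Proposition~\ref{prop:criterion}. It remains to find $C$ in each case.

Consider the six-dimensional space of the vectors
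\[
(x,\ y,\ x+y\mid s+z,\ s+w,\ s+z+w\mid t,\ t+x+z,\ t+y+w,\ t+x+y+z+w).
\]
It has no vector of weight $2$. Indeed, if $x=y=z=w=0$, the weight is $0$, $3$, $4$, or $7$. Otherwise at least two of the three blocks are non-constant, and the weight is at least $3$, because a non-constant first or third block has weight $2$. The entries of the three blocks sum to $0$, $s$, and $0$, so the blocks are mutually orthogonal, and
\[
q=N(x,y)+\bigl(N(z,w)+s^2\bigr)+N(x+z,y+w)=xw+yz+s^2 .
\]
We cut out $C$ by the equations below, where $(*)$ stands for $w=x$, $z=x+y$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|l|l|l|c|}
\hline
\text{Equations} & q|_C & \text{Isometry type} & m\\ \hline
s=t=0 & xw+yz & \sH^2 & 10\\
s=0 & xw+yz & \sH^2\oplus[0] & 10\\
t=0 & xw+yz+s^2 & \sH^2\oplus[1] & 10\\
w=x & yz+(x+s)^2 & \sH\oplus[1]\oplus[0]^2 & 10\\
(*) & N(x,y)+s^2 & \sH\oplus[1]\oplus[0] & 10\\ \hline
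(*),\ s=x & y(x+y) & \sH\oplus[0] & 8\\
(*),\ t=0 & N(x,y)+s^2 & \sH\oplus[1] & 7\\
(*),\ s=x,\ t=0 & y(x+y) & \sH & 4\\ \hline
\end{array}
\]
For the last column, observe that the ten coordinates stay distinct when $s=t=0$, which accounts for the first three rows. The other rows are read off from the form that the vector takes under $(*)$, namely
\[
(x,\ y,\ x+y\mid s+x+y,\ s+x,\ s+y\mid t,\ t+y,\ t+x+y,\ t+x).
\]

By \eqref{eq:normal}, only the types $\sH\oplus\sN$ and $\sH\oplus\sN\oplus[0]$ are left. Index the ten coordinates by the edges of the complete graph on five vertices, and let $C$ be the four-dimensional space of cuts, that is, of vectors $(x_a+x_b)_{1\leq a<b\leq5}$. Its coordinates are distinct, and its nonzero weights are $4$ and $6$. The five cuts isolating one vertex form an isotropic sequence with sum zero. Two of them span a plane $\sH$, and the pairwise sums of the other three span a plane $\sN$ orthogonal to it. So $C\cong\sH\oplus\sN$.

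Finally, let $p$ be a cycle of length $5$. It is singular, and it is orthogonal to $C$ since a cycle meets a cut in an even number of edges. All vectors in $p+C$ have odd weight. So $C\oplus\langle p\rangle\cong\sH\oplus\sN\oplus[0]$ has no vector of weight $2$, and its coordinates are distinct.
\end{proof}

\subsection{Components of rank at most \texorpdfstring{$5$}{5}}
\label{sec:small}

Assume that all components of $R$ have rank at most $5$. We show that $\nd(Y)=10$.

If $\tau=kA_1$, then $\Delta$ has at most $9$ elements. Choose an isometry $V\cong\F_2^{10}$ uniformly at random. By Witt's theorem, a given element of $\Delta$ has weight $2$ with probability $45/496$. Since $9\cdot45<496$, the sequence $e_0,\ldots,e_9$ is admissible for some choice, and Proposition~\ref{prop:criterion} applies.

Otherwise, we claim that the components can be distributed so that
\[
R=R_1\oplus R_2,\qquad \rk R_1\leq5,\qquad \rk R_2\leq4,\qquad R_1\text{ contains a copy of }A_2 .
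\]
Let $R_1$ be a sum of components whose rank is maximal subject to being at most $5$. Suppose that $\rk R_2\geq5$. Then $\rk R_1\leq4$, so maximality forces $\rk R_2\geq6$ and $\rk R_1\leq3$. Hence no sum of components has rank $4$ or $5$. It follows first that some component is $A_3$, and then that all of them are. This gives $\tau=3A_3$, which is excluded. So $\rk R_2\leq4$. If $R_1=kA_1$, then $R_2$ has a component of rank $l\geq2$, and $l\leq k$ by maximality. Exchanging it with $l$ components of $R_1$ proves the claim.

Let $A,B\subseteq V$ be the images of $R_1,R_2$. Then $A\subseteq B^\perp$ and $\Delta\subseteq A\cup B$. The image of a copy of $A_2$ in $R_1$ is a plane $P\cong\sN$. We look for a nonsingular vector $v\in P^\perp\cap B^\perp$ with $\dim(A+\langle v\rangle)\leq5$.
\begin{itemize}
\item If $\rk R_1=5$, then its Dynkin diagram has a full subdiagram $A_2+A_1$, which provides both $P$ and $v\in A$.
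\item If $\rk R_1\leq4$, then any nonsingular vector of $P^\perp\cap B^\perp$ will do. One exists, because this is a subspace of $P^\perp\cong\sH^3\oplus\sN$ of dimension at least $4$.
\end{itemize}
As $\dim B^\perp\geq6$, there is a five-dimensional space $W$ with $A+\langle v\rangle\subseteq W\subseteq B^\perp$. It contains $P\oplus\langle v\rangle\cong\sN\oplus[1]$, so $\rho(W)\geq3$. Since $\Delta\subseteq W\cup W^\perp$, Proposition~\ref{prop:codes} gives $\nd(Y)=10$.

\subsection{A component of rank at least \texorpdfstring{$6$}{6}}
\label{sec:large}

Now let $R_1$ be a component of rank $n\geq6$, let $A\subseteq V$ be its image, and put $W=A^\perp$. The roots of the other components map to $W$, so $\Delta\subseteq W\cup W^\perp$. As usual, we view $D_n$ as the set of vectors of $\mathbb{Z}^n$ with even sum.

If $R_1/2R_1\to A$ is not injective, then $S_Y$ contains an overlattice of $R_1$ of index $2$. Then $4$ divides $\det R_1$, so $R_1$ is $A_7$ or $D_n$. In the second case the overlattice is even and unimodular, so it is $E_8$ and $n=8$. (These two exceptions are also recorded in \cite{BGA25}.) The kernel lies in the radical of $R_1/2R_1$, which is isomorphic to the $2$-torsion of the discriminant group of $R_1$. Using $W^0=A^0$, we can apply Proposition~\ref{prop:codes} in the following cases.
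\begin{itemize}
\item Let $R_1=A_6$ or $E_6$, or let $R_1=A_7$ with $\dim A<7$. Then $A$ is regular of dimension $6$. So $\dim W=\rho(W)=4$, and $\nd(Y)=10$.
\item Let $R_1=D_6$. The radical of $A$ is a plane containing the nonsingular class of $(1,\ldots,1)$. So $\dim W=4$ and $\rho(W)=3$, and $\nd(Y)=10$.
\item Let $R_1=E_7$. The radical of $A$ is spanned by the class of twice a minimal vector of the dual lattice. This has square $-6$, so $A^0=0$. Hence $W\cong\sH\oplus[1]$, and $\nd(Y)\geq7$.
\item Let $R_1=E_8$. Then $S_Y\cong R_1\oplus U$. Hence $W\cong\sH$, and $\nd(Y)\geq4$.
\item Let $R_1=D_8$ with $\dim A<8$. Then $A$ is the hyperplane $D_8/2E_8$ of $E_8/2E_8$, so $W$ has dimension $3$ and contains $\sH$. The class of $(2,0,\ldots,0)$ lies in $A^0$, and it is nonzero because $S_Y$ is even. Hence $W\cong\sH\oplus[0]$, and $\nd(Y)\geq8$.
\end{itemize}

We are left with $R_1=A_n$ or $D_n$, where $7\leq n\leq9$ and $\dim A=n$. One sequence serves for all of these. Writing $ijk$ for $e_i+e_j+e_k$, and similarly for other weights, consider
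\begin{equation}
\label{eq:ten}
\begin{gathered}
0456,\quad1489,\quad2579,\quad3678,\\
01458,\quad02569,\quad03467,\quad12479,\quad23578,\quad13689 .
\end{gathered}
\end{equation}
(The division into $4+6$ terms was suggested by the sequence for $Y_{182}$ in \cite{MRS24}. The list is invariant under the permutation $(123)(456)(789)$, which shortens the next check.) Two sets in the first row share one element, two sets in the second row share two, and sets in different rows share one or three. So the pairwise sums have weight $3$, $6$, or $7$, and they are nonsingular. The ten vectors are singular, so they form an isotropic sequence. The only pairwise sums of weight $3$ which contain the index $0$ are
\begin{equation}
\label{eq:three}
2579+02569=067,\qquad3678+03467=048,\qquad1489+01458=059 .
\end{equation}

Let $R_1=A_n$. By Witt's theorem, we can identify $V$ with $\F_2^{10}$ so that the simple roots map to $e_0+e_1,\ldots,e_{n-1}+e_n$. Then all roots of $R_1$ map to vectors of weight $2$. A vector $c\in A^\perp$ satisfies $c_0=\cdots=c_n$, so if it is nonsingular it has weight $2$ or $10$. Therefore \eqref{eq:ten} is admissible, and $\nd(Y)=10$.

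Let $R_1=D_n$. This time we send the simple roots to $e_1+e_2,\ldots,e_{n-1}+e_n$ and $e_0+e_{n-1}+e_n$. The roots of $R_1$ then map to
\begin{equation}
\label{eq:Dn}
e_i+e_j\quad\text{and}\quad e_0+e_i+e_j,\qquad1\leq i<j\leq n .
\end{equation}
A vector $c\in A^\perp$ satisfies $c_1=\cdots=c_n$ and $c_1+\cdots+c_9=0$, so if it is nonsingular it is $89$ or $089$. Thus the only pairwise sums of \eqref{eq:ten} lying in $\Delta$ are the first $n-6$ of those in \eqref{eq:three}. Discarding one summand of each leaves an admissible subsequence. By Proposition~\ref{prop:criterion}, $\nd(Y)\geq16-n$. This completes the proof of Theorem~\ref{thm:lower}.\qed

\section{Upper bounds for \texorpdfstring{$\ttb$}{(tau, tau-bar)}-generic Enriques surfaces}
\label{sec:upper}

We keep the notation of \S\,\ref{sec:large}. By Proposition~\ref{prop:criterion}~(1), it suffices to bound the length of an admissible sequence $g_1,\ldots,g_m$. We call two of its terms \emph{congruent} if they lie in the same coset of $A$. Their sum is then a nonsingular vector of $A\setminus\Delta$.

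\subsection{The Enriques surface \texorpdfstring{$145$}{145}}
\label{sec:145}

\begin{theorem}
\label{thm:145}
If $\tau$ has a component $E_8$, then $\nd(Y)=4$. In particular, $\nd(Y_{145})=4$.
\end{theorem}

\begin{proof}
By \eqref{eq:E8}, every nonsingular vector of $A=E_8/2E_8$ lies in $\Delta$, so no two terms of an admissible sequence are congruent. As $A$ has four cosets in $V$, we get $\nd(Y)\leq4$. The opposite inequality is part of Theorem~\ref{thm:lower}.
\end{proof}

Theorem~\ref{thm:main} now follows from Theorems~\ref{thm:lower} and~\ref{thm:145}, the indices $i$ being read from the column of \cite[Table~1]{BS22} which lists $\tau$.

\subsection{Sharpness of the other bounds}
\label{sec:sharp}

The following result is not needed for Theorem~\ref{thm:main}. It is contained in \cite[Theorem~1.4]{MRS25}, and we include it because it also has a short proof in $V$.

\begin{proposition}
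The bounds in Theorem~\ref{thm:main}~(2) are equalities.
\end{proposition}

\begin{proof}
We use repeatedly that an isotropic sequence of even length is linearly independent.

$\mathbf{(E_7)}$ Suppose that $m=8$. The $64$ nonsingular vectors of $A$ are the $63$ classes of roots and the generator $a$ of the radical. If $g_1+g_2=a$, then $g_3,\ldots,g_8$ lie in $a^\perp$, which consists of four cosets of $A$. So two of them also sum to $a$, contradicting independence. Hence no two terms are congruent, and the maps $u\mapsto u\cdot g_i$ are the eight linear forms on $W$. For $u\in W$, the vector $u'=\sum_i(u\cdot g_i)g_i$ is then a sum of zero or four terms, so $q(u')=0$ and $u'\cdot g_j=u\cdot g_j$ for all $j$. Thus $u\mapsto u+u'$ is a linear map preserving $q$ from $W$ to the plane $\langle g_1,\ldots,g_8\rangle^\perp$. Its kernel is nonzero and lies in $W^0=0$, which is absurd.

$\mathbf{(D_8}$ \textbf{with} $\mathbf{\dim A=7)}$ By \eqref{eq:E8}, all nonsingular vectors of $A=D_8/2E_8$ lie in $\Delta$. So no two terms are congruent, and $m\leq8$.

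In the other cases $R_1=D_n$ and $\dim A=n$, and we use the coordinates of \eqref{eq:Dn}. Two congruent terms differ in exactly six of the coordinates $1,\ldots,n$. If $k$ terms are mutually congruent, then counting these differences one coordinate at a time gives Plotkin's inequality \cite{Plo60}
\[
6\binom{k}{2}\leq n\left\lfloor\frac{k^2}{4}\right\rfloor .
\]
So $k\leq2$ if $n\leq8$, and $k\leq4$ if $n=9$.

$\mathbf{(D_8)}$ There are four cosets, so $m\leq8$.

$\mathbf{(D_9)}$ Suppose that $m=8$. Each of the two cosets contains four terms, and equality holds above. So each of the coordinates $1,\ldots,9$ equals $1$ on exactly two of the four. The sums of the two quadruples therefore both lie in $\langle e_0\rangle$, contradicting independence.

$\mathbf{(D_7)}$ Suppose that $m=10$. There are eight cosets, so there are two disjoint congruent pairs, say $g_1,g_2$ and $g_3,g_4$. Their sums are distinct and orthogonal, whereas distinct six-element subsets of $\{1,\ldots,7\}$ have product $1$. Hence $g_1+g_2+g_3+g_4=e_0$. Then $g_5,\ldots,g_{10}$ lie in $e_0^\perp$, which consists of four cosets, so there is a third congruent pair, say $g_5,g_6$. The same argument gives $g_1+g_2+g_5+g_6=e_0$, contradicting independence.
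\end{proof}

\end{document}
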